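\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\begin{center}
\Large\textbf{Adaptive Bayesian mode and maximum estimation in two stages and exact rates of contraction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We estimate the mode and maximum of a regression function from samples taken in two stages, when its anisotropic H\"older smoothness is unknown. We construct one design and one empirical Bayes posterior that contract at the optimal two-stage rate, up to logarithms, for all smoothness vectors with entries above $2$. Outside finitely many hypersurfaces we determine the best adaptive rate, including its powers of $\log n$ and $\log\log n$, and the posterior attains it up to a factor that may grow arbitrarily slowly. In the range where the sequential rates were known to be attainable with known smoothness, adaptation costs the mode a factor $\log n\log\log n$ in sample size. In that range it costs the maximum nothing, and the posterior satisfies a Bernstein--von Mises theorem with the variance of $n$ replicates at the true mode. For rougher functions the price depends on the number of directions that the first stage leaves unresolved.
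\end{abstract}

\section{Introduction}
Suppose that an unknown function $f$ on $[0,1]^d$ is observed through
\begin{equation}\label{eq:model}
Y_i=f(X_i)+\xi_i,\qquad i=1,\dots,n,
\end{equation}
with independent $\mathrm N(0,\sigma^2)$ errors and $\sigma$ unknown. The targets are the mode $\mu$ of $f$ and the maximum $M=f(\mu)$. In a two-stage procedure some design points are chosen in advance, and all the others are chosen at once after the first responses have been seen.

For isotropic smoothness $\alpha$, a design fixed in advance gives the rates $n^{-(\alpha-1)/(2\alpha+d)}$ for $\mu$ and $n^{-\alpha/(2\alpha+d)}$ for $M$; see \cite{AGT} and its references. Fully sequential designs improve these to $n^{-(\alpha-1)/(2\alpha)}$ and $n^{-1/2}$ \cite{Chen,PT,MP}. Belitser, Ghosal and van Zanten \cite{BGZ} reached the sequential rates in two stages when $\alpha>1+\sqrt{1+d/2}$, and in more stages when $\alpha>2$. Their multi-stage estimator of $M$ does not need $\alpha$, but their estimator of $\mu$ does. Yoo and Ghosal \cite[Theorem 5.2]{YG} proved a Bayesian and anisotropic version of the two-stage result. If $\alpha_1,\dots,\alpha_d$ are known integers and $\underline\alpha=\min_k\alpha_k>1+\sqrt{1+d/2}$, their posterior contracts at the rates $n^{-(\underline\alpha-1)/(2\underline\alpha)}$ and $n^{-1/2}$. Recently, Loginov et al.\ \cite{Log} gave lower bounds on the number of stages needed under known isotropic smoothness.

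Yoo and Ghosal leave adaptation to unknown smoothness as an open problem, and suggest that it may take more than two stages. Adaptive mode estimation has been studied for a single sample \cite{Kle}, and a price of adaptation under batching is known in a bandit problem \cite{JM}. We know of no result on adaptive mode estimation in two stages.

We show that two stages suffice and find the price. The smoothness vectors in $(2,\infty)^d$ fall into phases according to the number $m$ of directions in which the first-stage error exceeds the second-stage bandwidth.
\begin{itemize}
\item The phase $m=0$ is $\underline\alpha>2+\frac12\sum_k\alpha_k^{-1}$, and it contains the range of \cite{BGZ,YG} just quoted. Here the best adaptive rate for $\mu$ is
\[
\left(\frac{\log n\,\log\log n}{n}\right)^{(\underline\alpha-1)/(2\underline\alpha)},
\]
and $M$ is estimated adaptively and efficiently.
\item When $m\ge1$, both rates are polynomially slower than the sequential ones, even if the smoothness is known. Adaptation divides the effective size of the second sample by $(\log n)^m$. It also divides that of the first sample by $\log\log n$ if $m<d$, but not if $m=d$.
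\end{itemize}
One procedure attains all these rates, and matching lower bounds hold on every open set of smoothness vectors.

Several ingredients are borrowed. The polynomial model with a rescaled Gaussian prior is that of \cite{YG}. The first stage uses hyperbolic thresholding as in \cite{Neu,ACF}, and the second uses a rule of Goldenshluger--Lepski type \cite{GL}. Nested perturbations are used for lower bounds on stages in \cite{Log}, and the logarithmic cost of a union of classes appears in \cite{CL}. The new ingredients are the design, a form of the selection rule that works under a very uneven design density, and a data-dependent penalty that avoids the usual cost of selection when $m\ge1$.

Section \ref{sec:not} gives the assumptions and defines the rates. Section \ref{sec:local} describes the local estimators and the posterior, and Section \ref{sec:first} treats the first stage. Section \ref{sec:two} contains the two-stage procedure and the main theorems. Section \ref{sec:con} lists what remains open. Proofs are in Section \ref{sec:proofs}, and approximation bounds are in the Appendix.

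\section{Notations and assumptions}\label{sec:not}
Write $L=\log n$, $\ell=\log\log n$, $J=\lceil\log_2n\rceil$ and $j_0=\lceil\log_2L\rceil$. For vectors, $|r|=\sum_kr_k$ and $h^r=\prod_kh_k^{r_k}$. Inequalities and the maximum $\vee$ are coordinatewise, $h_{\min}$ and $h_{\max}$ are the extreme entries of $h$, and $\one=(1,\dots,1)$. For a set, $|\cdot|$ is its cardinality or volume.

For $\alpha\in(2,\infty)^d$ let $q_k=\lceil\alpha_k\rceil-1$. The anisotropic H\"older ball $\mathcal H^\alpha(R)$ consists of the functions on $[0,1]^d$ whose derivatives $D_k^if$, $0\le i\le q_k$, are bounded by $R$ and satisfy
\[
|D_k^{q_k}f(y+se_k)-D_k^{q_k}f(y)|\le R|s|^{\alpha_k-q_k},\qquad k=1,\dots,d.
\]
Fix $R,\lambda>0$ and $0<\tau<1/2$. The true function $f_0$, with mode $\mu_0$ and maximum $M_0$, is subject to the following assumptions.
\begin{enumerate}
\item Model \eqref{eq:model} holds with $f=f_0$.
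\item $f_0\in\mathcal H^\alpha(R)$.
\item $\mu_0\in[\tau,1-\tau]^d$ and $M_0-f_0(y)\ge\lambda\|y-\mu_0\|^2$ for all $y$.
\end{enumerate}
Let $\cF^\alpha$ be the class defined by Assumptions 2 and 3. The assumptions of \cite{YG} imply these for suitable $\lambda$ and $\tau$. Unlike \cite{YG}, we assume nothing about mixed derivatives, and the $\alpha_k$ need not be integers.

Put $a_k=1/\alpha_k$, $\bar a=1/\underline\alpha$ and $\gamma=1/(2+|a|)$. Let $\beta$ be the unique solution of
\[
1-2\beta=\sum_{k=1}^d\{\beta a_k-\gamma(1-a_k)\}_+ .
\]
Then $\gamma<\beta\le1/2$. The \emph{unresolved directions} are $A=\{k:\alpha_k<1+\beta/\gamma\}$, and $m=|A|$. Explicitly,
\[
\beta=\min_{S\subset\{1,\dots,d\}}\frac{1+\gamma\sum_{k\in S}(1-a_k)}{2+\sum_{k\in S}a_k},
\]
and the minimum is attained at $S=A$. In particular $m=0$ if and only if $\beta=1/2$, that is, if and only if $\underline\alpha\ge2+|a|/2$. With $\delta=n^{-\gamma}$, $\epsilon=n^{-\beta}$ and $w_k=\delta^{1-a_k}$, we have
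\begin{equation}\label{eq:eps}
n\epsilon^2=\prod_{k\in A}w_k/\epsilon^{a_k}.
\end{equation}
Here $w_k$ is the first-stage error for $D_kf$, and $\epsilon^{a_k}$ is the second-stage bandwidth. The product counts the windows over which the second sample must be spread.

Call $\alpha$ \emph{critical} if $\alpha_k=1+\beta/\gamma$ for some $k$. Critical vectors lie on finitely many algebraic hypersurfaces. The others form the open \emph{phases} $\Omega_S=\{\alpha\text{ not critical}:A=S\}$. The adaptive rate $\epsilon_n=\epsilon_n(a)$ is defined by
\begin{equation}\label{eq:epsn}
n\epsilon_n^2=\begin{cases}L\ell,&m=0,\\[3pt]
L^m\prod_{k\in A}\delta_n^{1-a_k}/\epsilon_n^{a_k},&m\ge1,\end{cases}
\qquad\quad
\delta_n=\begin{cases}(\ell/n)^\gamma,&m<d,\\[3pt] n^{-\gamma},&m=d.\end{cases}
\end{equation}
The ratio $\epsilon_n/\epsilon$ lies between $1$ and a power of $L$.

The procedure has two inputs: an integer $q\ge3$, and integers $\rho=\rho_n\to\infty$ with $\rho\le\ell$, which may grow arbitrarily slowly. Put $N=\lfloor n/\rho\rfloor$. In upper bounds, $\alpha$ ranges over a compact set $K\subset(2,q]^d$. Positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d,q,K,R,\lambda,\tau,\sigma$. All statements are for large $n$. ``With high probability'' means with probability tending to one uniformly over $\alpha\in K$ and $f_0\in\cF^\alpha$.

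\section{Local polynomials, Gaussian prior and posterior}\label{sec:local}
Let $\DD=\{2^{-j}:j_0\le j\le J\}$, and let $\langle z\rangle$ be an element of $\DD$ nearest to $z$. For $h\in\DD^d$ and $y\in[2^{-j_0},1-2^{-j_0}]^d$, define the window $Q(y,h)=y+\prod_k[-h_k,h_k]$.

For $i=0,1,2$, let $W_i$ be the polynomial of degree at most $q+2$ on $[-1,1]$, extended by zero, such that $\int W_iP=P^{(i)}(0)$ for all polynomials $P$ of degree at most $q+2$. For a multi-index $r$ with $|r|\le2$ put
\[
g_{r,h}(y)=\int f_0(x)W_{r,h}(x-y)\,dx,\qquad W_{r,h}(z)=\prod_kh_k^{-1-r_k}W_{r_k}(z_k/h_k).
\]
This is the derivative $D^r$ at $y$ of the $L_2(Q(y,h))$-projection of $f_0$ on polynomials of degree at most $q+2$ in each variable. Given $N$ observations whose design points are i.i.d.\ with a known density $p$, let $\hat g_{r,h}(y)$ be
\[
N^{-1}\sum_iY_iW_{r,h}(X_i-y)/p(X_i)
\]
truncated to $[-\rho h^{-r},\rho h^{-r}]$. Design points outside $[0,1]^d$ are never used and need not be run.

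\begin{lemma}\label{lem:dev}
If $p\ge p_*>0$ on $Q(y,h)$, then for every $u\ge1$,
\[
P_0\Big(|\hat g_{r,h}(y)-g_{r,h}(y)|>\rho^3h^{-r}\sqrt{u/(np_*h^{\one})}\Big)\le2e^{-\rho u}.
\]
\end{lemma}

We next select a window at $y$ for the value ($s=0$) or the gradient ($s=1$). Let $G$, $G_h$ and $\hat G_h$ be the vectors with entries $D^rf_0(y)$, $g_{r,h}(y)$ and $\hat g_{r,h}(y)$, for $|r|=s$. Let $p_t(y)$ be the infimum of $p$ over the cube $Q(y,t\one)$, assumed positive. Given a penalty $u:\DD^d\to[1,\infty)$, put
\begin{align*}
v_s(h)&=\rho^3h_{\min}^{-s}\{np_{h_{\max}}(y)h^{\one}\}^{-1/2},\\
V(h)&=\min\{v_s(h')\sqrt{u(h')}:h'\le h,\ h'_{\max}=h_{\max}\},\\
\hat B(h)&=\max_{h'}\{\|\hat G_{h\vee h'}-\hat G_{h'}\|_\infty-2V(h')\}_+ ,
\end{align*}
where $h'$ ranges over $\DD^d$. Let $\hat h$ minimize $\hat B+V$.

\begin{lemma}\label{lem:sel}
With probability at least $1-C\sum_he^{-\rho u(h)}$, simultaneously for all $\eta\in(0,1]$ and all $h\in\DD^d$ with $h_k\le2\eta^{a_k}$ for every $k$,
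\[
\|\hat G_{\hat h}-G\|+\|G_{\hat h}-G\|+v_s(\hat h)\lesssim\eta^{1-s\bar a}+v_s(h)\sqrt{u(h)}.
\]
\end{lemma}

The posterior on a window $Q(y,h)$ uses a fresh sample of size $N$ from $p$. Keep each point $X_i\in Q(y,h)$ with probability $p_{h_{\max}}(y)/p(X_i)$, so that the retained points are uniform on the window. For these points use the model and prior
\[
f_\theta(x)=\sum_{r\in\{0,\dots,q+2\}^d}\theta_r(x-y)^r/h^r,\qquad\theta\sim\mathrm N(0,\tilde\sigma^2I),
\]
with $\sigma$ replaced by a consistent estimator $\tilde\sigma$. If $\Phi$ is the design matrix, the posterior of $\theta$ is
\begin{equation}\label{eq:post}
\mathrm N\big((\Phi^T\Phi+I)^{-1}\Phi^TY,\ \tilde\sigma^2(\Phi^T\Phi+I)^{-1}\big).
\end{equation}

\begin{lemma}\label{lem:post}
If $v_0(h)\le n^{-c}$, then with high probability a draw from \eqref{eq:post} satisfies $|D^rf_\theta(y)-g_{r,h}(y)|\le v_{|r|}(h)$ for $|r|\le1$.
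\end{lemma}

\section{Results for the first stage}\label{sec:first}
The first stage consists of two samples $\cD_1,\cD_2$ of size $N$, uniform on $[0,1]^d$. For $j\in\{j_0,\dots,J\}^d$ define the increments
\[
\Delta_{r,j}(y)=\sum_{i\in\{0,1\}^d}(-1)^{|i|}g_{r,2^{-(j-i)}}(y),
\]
omitting the terms with $j_k-i_k<j_0$ for some $k$. They sum over $j$ to $g_{r,2^{-J}\one}(y)$. Define $\hat\Delta_{r,j}$ from $\hat g$ in the same way. The soft thresholding estimator at level $u$ is
\[
\tilde g_r(y)=\sum_j\operatorname{sign}(\hat\Delta_{r,j}(y))\,\{|\hat\Delta_{r,j}(y)|-\Lambda_{r,j}(u)\}_+,\qquad
\Lambda_{r,j}(u)=2^d\rho^32^{r\cdot j}\sqrt{u2^{|j|}/n}.
\]

\begin{lemma}\label{lem:hyp}
Let $1\le u\le L$, $\eta=(u/n)^\gamma$, $j^\circ=a\log_2(1/\eta)$ and $\psi_{r,j}=\min\{|\Delta_{r,j}(y)|,\Lambda_{r,j}(u)\}$. Then
\[
\psi_{r,j}\lesssim\rho^3\eta^{1-r\cdot a}2^{-c\|j-j^\circ\|_1}.
\]
With probability at least $1-CL^de^{-\rho u}$,
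\[
|\tilde g_r(y)-D^rf_0(y)|\le2\sum_j\psi_{r,j}+n^{-c}\eta^{1-r\cdot a}\lesssim\rho^3\eta^{1-r\cdot a}.
\]
\end{lemma}

Using $\cD_1$ and $u=L$, let $x$ maximize $\tilde g_0$ over the lattice $\mathcal X=n^{-1}\mathbb Z^d\cap[2^{-j_0},1-2^{-j_0}]^d$, and let $\hat H_{kl}=\tilde g_{e_k+e_l}(x)$. Let $\GG=J^{-1}\mathbb Z^d\cap(0,1/2)^d$ be a grid of candidate values $b$ for $a$, so that $|\GG|\asymp L^d$. Using $\cD_2$, define the pilot estimators
\[
\tilde\mu=x-\hat H^{-1}(\tilde g_{e_k}(x))_{k\le d},\qquad
\tilde\mu_b=x-\hat H^{-1}(\hat g_{e_k,h^b}(x))_{k\le d},
\]
where $\tilde g$ has level $u=\ell$ and $h^b_k=\langle n^{-\gamma(b)b_k}\rangle$. Here and below, the procedure continues arbitrarily if $\hat H$ is singular or a point falls out of range.

Errors are best measured in the coordinates $Z(y)=\hat H(y-\mu_0)$. Let $\mathcal B$ be the ball of radius $L\delta^{1/2}$ about $\mu_0$. Write $\psi^k_j$ for $\psi_{e_k,j}$ with $y=x$ and $u=\ell$.

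\begin{proposition}\label{prop:first}
With high probability, $x\in\mathcal B$, the matrices $\hat H$ and $\hat H^{-1}$ are bounded, and for all $k$,
\begin{align}
|Z_k(y)-D_kf_0(y)|&\le n^{-c}\delta^{1/2-a_k}\|y-\mu_0\|,\qquad y\in\mathcal B,\label{eq:lin}\\
|Z_k(\tilde\mu)|&\lesssim\sum_j\psi^k_j+n^{-c}w_k\lesssim\rho^3(\ell/n)^{\gamma(1-a_k)},\label{eq:pilot}\\
|Z_k(\tilde\mu_a)|&\lesssim\rho^3w_k\qquad\text{if }a\in\GG.\label{eq:pilotb}
\end{align}
\end{proposition}

\section{Two-stage Bayesian estimation and adaptive rates of contraction}\label{sec:two}
\subsection{Design and posterior}
For $z\in\mathbb R^d$ and half-widths $\omega_1,\dots,\omega_d$, let
\[
P(z,\omega)=\{y:|(\hat H(y-z))_k|\le\omega_k\text{ for all }k\}.
\]
Let $\DD_0=\{2^{-\lceil iJ/\rho\rceil}:1\le i\le\rho\}$, a coarse subset of $\DD$. Let $p$ be the average of the following four densities, in which all random choices are uniform and independent.
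\begin{enumerate}
\item[(P0)] The uniform density on $[0,1]^d$.
\item[(P1)] Choose $t\in\DD$ and sample uniformly from $P(\tilde\mu,t\one)$.
\item[(P2)] Choose $S\subset\{1,\dots,d\}$, $t\in\DD_0$, and $\omega_k\in\DD$ for $k\in S$. Set $\omega_k=\rho t$ for $k\notin S$, and sample uniformly from $P(\tilde\mu,\omega)$.
\item[(P3)] Choose $b\in\GG$ and sample uniformly from $P_b=P(\tilde\mu_b,(\rho^4n^{-\gamma(b)(1-b_k)})_k)$.
\end{enumerate}
The second stage consists of five samples, all designed from $\cD_1$ and $\cD_2$ alone:
\begin{itemize}
\item $\cD_3,\cD_4,\cD_5$, each of size $N$, from $p$;
\item $\cD_6$, of size $N$, from the equal mixture of the uniform densities on $Q(x,h)$, $h\in\DD^d$;
\item $\cD_7$, made of $n_7=n-6N$ replicates at $\tilde\mu$, with sample mean $\bar Y$ and sample variance $\tilde\sigma^2$.
\end{itemize}
The data are then analysed in four steps.

\emph{Centre.} Let $\check G(y)$ be the selected gradient estimator $\hat G_{\hat h}$, computed from $\cD_3$ with $u\equiv L$ at the point of $\mathcal X$ nearest to $y$. Starting from $y_0=\tilde\mu$, iterate $y_{i+1}=y_i-\hat H^{-1}\check G(y_i)$, and put $\bar\mu=y_J$.

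\emph{Penalty.} Compute the increments $\hat\Delta'_{e_k,j}(x)$ from $\cD_6$, and let $j^{(k)}$ maximize
\[
\Psi^k_j=\min\big\{\Lambda_{e_k,j}(\ell),\ (|\hat\Delta'_{e_k,j}(x)|-L^d2^{j_k}n^{-1/2})_+\big\}.
\]
This index locates the increment that contributed most to the error bound for $\tilde\mu$. For $b\in\GG$ and $t\in\DD_0$, let $j^\circ(b)=b\gamma(b)\log_2(n/\ell)$ and
\[
\pi_1(b)=\sum_{k=1}^d2^{-\|j^{(k)}-j^\circ(b)\|_1},\qquad
\pi_2(b,t)=\frac{1\{Q(\bar\mu,t\one)\subset P_b\}}{4|\GG|\,|P_b|\,p_t(\bar\mu)}.
\]
Let $h(b,t)$ be the window with half-sides $\langle\min\{t,\epsilon_n(b)^{b_k}\}\rangle$, and set
\begin{equation}\label{eq:pen}
\pi(h)=L^{-d}+\sum_{(b,t):\,h(b,t)=h}\{\pi_1(b)+\pi_2(b,t)\},\qquad u(h)=1+\{-\log\pi(h)\}_+ .
\end{equation}

\emph{Posterior of the mode.} Using $\cD_4$ and the penalty \eqref{eq:pen}, select windows $\hat h^0$ and $\hat h^1$ at $\bar\mu$ for $s=0$ and $s=1$. Form the posterior \eqref{eq:post} on $Q(\bar\mu,\hat h^1)$ from $\cD_5$. It induces the posterior of
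\[
\mu=\bar\mu-\hat H^{-1}\nabla f_\theta(\bar\mu),
\]
the maximizer of the quadratic with gradient $\nabla f_\theta(\bar\mu)$ at $\bar\mu$ and Hessian $\hat H$.

\emph{Posterior of the maximum.} Estimate $f_0(\bar\mu)-f_0(\tilde\mu)$ by
\[
\hat D=\int_0^1\check G(\tilde\mu+z(\bar\mu-\tilde\mu))^T(\bar\mu-\tilde\mu)\,dz.
\]
With the prior $\mathrm N(0,\tilde\sigma^2)$ on $f(\tilde\mu)$ and the data $\cD_7$, the posterior of $f(\tilde\mu)+\hat D$ is $\mathrm N(\hat M,\tilde\sigma^2/(n_7+1))$, where $\hat M=\hat D+n_7\bar Y/(n_7+1)$. Take this as the posterior of $M$ if $|\hat M-\hat G_{\hat h^0}|\le L/\sqrt n$. Otherwise take the law of $f_\theta(\bar\mu)$ under the posterior \eqref{eq:post} on $Q(\bar\mu,\hat h^0)$, formed from $\cD_5$.

We write $\Pi(\cdot\mid Y)$ for the product of the two posteriors. It does not depend on $\alpha,R,\lambda,\tau$ or $\sigma$.

\subsection{Contraction rates and lower bounds}
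\begin{theorem}\label{th:up}
Let $K\subset(2,q]^d$ be compact. The following hold uniformly over $\alpha\in K$ and $f_0\in\cF^\alpha$.
\begin{enumerate}
\item[(i)] $\E_0\Pi\big(\|\mu-\mu_0\|>L^{d+1}n^{-\beta(1-\bar a)}\text{ or }|M-M_0|>L^{d+1}n^{-\beta}\mid Y\big)\to0$.
\item[(ii)] If $K$ contains no critical vector, then
\[
\E_0\Pi\big(\|\mu-\mu_0\|>\rho^{2d+4}\epsilon_n^{1-\bar a}\text{ or }|M-M_0|>\rho^{2d+4}\epsilon_n\mid Y\big)\to0.
\]
\item[(iii)] If $K\subset\Omega_\emptyset$, then $\sqrt n(\hat M-M_0)$ converges in law to $\mathrm N(0,\sigma^2)$, and the posterior of $\sqrt n(M-\hat M)$ converges to $\mathrm N(0,\sigma^2)$ in total variation, in probability.
\end{enumerate}
\end{theorem}

In the next theorem the infima run over all two-stage designs with at most $n$ points and all estimators $\mu^*,M^*$, both possibly randomized. A posterior draw is such an estimator, so the bounds also apply to contraction rates.

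\begin{theorem}\label{th:low}
Let $R>4d\lambda$.
\begin{enumerate}
\item[(i)] For each $\alpha\in(2,\infty)^d$ there is $c>0$ such that
\[
\liminf_n\inf\sup_{f_0\in\cF^\alpha}P_0\big(\|\mu^*-\mu_0\|\ge cn^{-\beta(1-\bar a)}\big)\ge1/3.
\]
The same holds for the event $|M^*-M_0|\ge cn^{-\beta}$.
\item[(ii)] For each nonempty open subset $U$ of a phase $\Omega_S$ there is $c>0$ such that
\[
\liminf_n\inf\sup_{\alpha\in U}\sup_{f_0\in\cF^\alpha}P_0\big(\|\mu^*-\mu_0\|\ge c\,\epsilon_n(a)^{1-\bar a}\big)\ge1/3.
\]
If $S\ne\emptyset$, the same holds for the event $|M^*-M_0|\ge c\,\epsilon_n(a)$.
\end{enumerate}
\end{theorem}

These results strengthen Theorem 5.2 of \cite{YG} in three ways.
\begin{enumerate}
\item The smoothness need not be known. In the range of that theorem, the rate for $\mu$ loses the factor $(L\ell)^{(1-\bar a)/2}$, and by Theorem \ref{th:low}(ii) no adaptive two-stage procedure loses less.
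\item The exponents are optimal for all $\alpha_k>2$. For example, if $d=9$ and all $\alpha_k=3$, they are $22/75$ for $\mu$ and $11/25$ for $M$, whereas the bounds of \cite{YG} give $20/75$ and $10/25$. Two stages reach the sequential exponents exactly when $\underline\alpha\ge2+|a|/2$. That the strict inequality suffices for known $\alpha$ is already visible in the proof in \cite{YG}.
\item In $\Omega_\emptyset$, equal-tailed credible intervals for $M$ have asymptotically exact coverage. The variance $\sigma^2$ is the information bound, since under any design the submodel $\{f_0+\theta:\theta\in\mathbb R\}$ has Fisher information $n/\sigma^2$.
\end{enumerate}

\begin{remark}
Given any sequence $\kappa_n\to\infty$, one can choose $\rho_n$ with $\rho_n^{2d+4}\le\kappa_n$ for large $n$. Thus $\kappa_n\epsilon_n^{1-\bar a}$ is attainable for every such sequence, while $c\,\epsilon_n^{1-\bar a}$ is not attainable on any open set. This is the sense in which the rate is exact. The tuning $\rho_n$ depends on $\kappa_n$.
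\end{remark}

\section{Conclusion and future works}\label{sec:con}
We have found the adaptive two-stage rates for the mode and the maximum in every phase, together with a single posterior that attains them. On the critical hypersurfaces the exponent is determined, but the logarithmic factor is only bounded. We also do not know whether one procedure can attain $\kappa_n$ times the rate for all $\kappa_n\to\infty$ at once.

The construction is asymptotic and is not tuned for moderate sample sizes. Its windows are chosen by empirical Bayes, and it would be of interest to obtain the same rates from a hierarchical prior. The price of adaptation with three or more stages is another natural question.

\section{Proofs}\label{sec:proofs}
\subsection{Proofs for Sections \ref{sec:local} and \ref{sec:first}}
\begin{proof}[Proof of Lemma \ref{lem:dev}]
Put $\nu=Np_*h^{\one}$. The variables $h^rY_iW_{r,h}(X_i-y)/p(X_i)$ have mean $h^rg_{r,h}(y)=O(1)$. Their $k$th absolute moments are at most $k!\,C^k(p_*h^{\one})^{1-k}$. By Bernstein's inequality, their average is within $C(\sqrt{\rho u/\nu}+\rho u/\nu)$ of its mean with probability at least $1-2e^{-\rho u}$.

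Truncation does not increase this error and caps it at $2\rho$. So whether or not $\rho u\le\nu$, we get $h^r|\hat g_{r,h}-g_{r,h}|\le C\rho\sqrt{\rho u/\nu}$. The claim follows since $N\ge n/(2\rho)$ and $\rho\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sel}]
Suppose that $h'$ attains the minimum defining $V(h)$, and write $h^{\one}/(h')^{\one}=2^i$. The two windows have the same largest side, so
\[
V(h)^2/v_s(h)^2\ge2^iu(h')\ge u(h')+i\ge1.
\]
Apply Lemma \ref{lem:dev}, and sum first over $h\ge h'$ and then over $h'$. With the stated probability, $\|\hat G_h-G_h\|_\infty\le V(h)$ for all $h$. We work on this event.

For any $h$ and $h'$, the window $h\vee h'$ dominates both and has the same largest side as one of them. Hence
\[
V(h\vee h')\le\max\{V(h),V(h')\}.
\]
Now let $h$ and $\eta$ be as in the statement, and put $B=C\eta^{1-s\bar a}$. By Lemma \ref{lem:approx}(b), $\|G_h-G\|_\infty\le B$ and $\|G_{h\vee h'}-G_{h'}\|_\infty\le B$ for all $h'$. Therefore $\hat B(h)\le B+V(h)$, and so $\hat B(\hat h)+V(\hat h)\le B+2V(h)$. Comparing through $h\vee\hat h$ gives
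\[
\|\hat G_{\hat h}-\hat G_h\|_\infty\le\hat B(h)+2V(\hat h)+\hat B(\hat h)+2V(h)\lesssim B+V(h).
\]
To finish, use $\|\hat G_h-G\|_\infty\le B+V(h)$, $\|\hat G_{\hat h}-G_{\hat h}\|_\infty\le V(\hat h)$, $v_s(\hat h)\le V(\hat h)$ and $V(h)\le v_s(h)\sqrt{u(h)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:post}]
The number $N'$ of retained points is binomial with mean $\nu\asymp\rho^5v_0(h)^{-2}\to\infty$. Given $N'$, the rescaled points are i.i.d.\ uniform on $[-1,1]^d$. Hence $\Phi^T\Phi/N'$ converges in probability to a fixed positive definite matrix.

Let $\theta^*=O(1)$ be the coefficients of the $L_2$-projection of $f_0$ on the window. Then $\Phi^T(Y-\Phi\theta^*)$ is a sum of $N'$ independent centred vectors with bounded variances. The posterior mean minus $\theta^*$ equals
\[
(\Phi^T\Phi+I)^{-1}\{\Phi^T(Y-\Phi\theta^*)-\theta^*\}=O_P(\nu^{-1/2}),
\]
and the posterior covariance is $O_P(\nu^{-1})$. So $\|\theta-\theta^*\|\le v_0(h)$ with high probability. Finally, $D^rf_\theta(y)=\theta_r/h^r$ and $g_{r,h}(y)=\theta^*_r/h^r$ for $|r|\le1$.
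\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hyp}]
Put $i=j-j^\circ$, $T=\max\{0,\max_k\alpha_ki_k\}$ and $T'=\sum_k(a_kT-i_k)$. The terms of the last sum are nonnegative, so $\|i\|_1\le|a|T+T'$. Also $r\cdot i\le2\bar aT$.

Let $B=\rho^3\eta^{1-r\cdot a}$. Since $u2^{|j^\circ|}/n=\eta^2$,
\[
\Lambda_{r,j}(u)\lesssim B\,2^{2\bar aT+(|a|T-T')/2}.
\]
If $T=0$, this is the first claim. If $T>0$, the coordinate attaining $T$ has $j_k>j_k^\circ>j_0$, and Lemma \ref{lem:approx}(c) gives $|\Delta_{r,j}|\lesssim B\,2^{(2\bar a-1)T}$. Then, for $0<\kappa<1$,
\[
\psi_{r,j}\le|\Delta_{r,j}|^{1-\kappa}\Lambda_{r,j}(u)^\kappa\lesssim B\,2^{-(1-2\bar a-\kappa-\kappa|a|/2)T-\kappa T'/2}.
\]
As $2\bar a<1$, a small fixed $\kappa$ gives the first claim.

By Lemma \ref{lem:dev} with $p_*=1$, with the stated probability $|\hat\Delta_{r,j}-\Delta_{r,j}|\le\Lambda_{r,j}(u)$ for all $j$. Each thresholded term is then within $2\psi_{r,j}$ of $\Delta_{r,j}$. By Lemma \ref{lem:approx}(b), the remainder $g_{r,2^{-J}\one}-D^rf_0$ is $O(n^{-(1-r\cdot a)})$, which is at most $n^{-c}\eta^{1-r\cdot a}$.
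\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:first}]
With high probability, Lemma \ref{lem:hyp} with $u=L$ holds at all points of $\mathcal X$. Comparing $x$ with the lattice point nearest to $\mu_0$ gives
\[
\lambda\|x-\mu_0\|^2\le M_0-f_0(x)\lesssim\rho^3(L/n)^\gamma,
\]
so $x\in\mathcal B$. Also $|\hat H_{kl}-D_kD_lf_0(x)|\le L\delta^{1-a_k-a_l}$. Since $a_l\le\bar a<1/2$, Lemma \ref{lem:approx}(a) with $\eta=4L^2\delta$ yields
\[
\sup_{y\in\mathcal B}|\hat H_{kl}-D_kD_lf_0(y)|\le n^{-c}\delta^{1/2-a_k}.
\]
By Assumption 3, $\nabla f_0(\mu_0)=0$ and the Hessian at $\mu_0$ is at most $-2\lambda I$. Hence $\hat H$ and $\hat H^{-1}$ are bounded, and integration from $\mu_0$ to $y$ gives \eqref{eq:lin}.

In particular $|Z_k(x)-D_kf_0(x)|\le n^{-c}w_k$. Since $Z_k(\tilde\mu)=Z_k(x)-\tilde g_{e_k}(x)$, Lemma \ref{lem:hyp} with $u=\ell$, applied conditionally on $\cD_1$, gives \eqref{eq:pilot}. For \eqref{eq:pilotb}, the bias of $\hat g_{e_k,h^a}(x)$ is $O(w_k)$ by Lemma \ref{lem:approx}(b). Its stochastic error is $O(\rho^3w_k)$ with high probability, by Lemma \ref{lem:dev} with $u=1$.
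\end{proof}

\subsection{Proof of Theorem \ref{th:up}}
Smoothness enters the upper bounds only through Lemma \ref{lem:approx}, which remains valid when the $a_k$ are increased. Round each $a_k$ up to a multiple of $1/J$. The exponents $\beta$ and $\gamma$ are Lipschitz in $a$, and $A$ does not change if $K$ has no critical vector. So the rates change by bounded factors, and we may assume that $a\in\GG$. We work on the event of Proposition \ref{prop:first}.

\medskip\noindent\emph{Step 1: geometry.} Let $a^*=\gamma/(\beta+\gamma)<1/2$ and $t^*=\epsilon^{a^*}=\delta^{1-a^*}$. Since $k\in A$ if and only if $a_k>a^*$,
\begin{equation}\label{eq:order}
\epsilon^{a_k}<t^*<w_k\quad(k\in A),\qquad w_k\le t^*\le\epsilon^{a_k}\quad(k\notin A).
\end{equation}
If $K$ has no critical vector, each of these inequalities holds with a factor $n^c$ to spare. Since $\hat H$ and $\hat H^{-1}$ are bounded, $|P(z,\omega)|\asymp\omega^{\one}$ and
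\begin{equation}\label{eq:cover}
Q(y,t\one)\subset P(z,\omega)\quad\text{whenever }|Z_k(y)|+|Z_k(z)|+Ct\le\omega_k\text{ for all }k.
\end{equation}

\medskip\noindent\emph{Step 2: the centre.} The convex set
\[
\mathcal R=\{y:|Z_k(y)|\le L\max(w_k,t^*)\text{ for all }k\}
\]
contains $\tilde\mu$ by \eqref{eq:pilot}. It lies in $\mathcal B$ because $\bar a,a^*<1/2$.

Let $t_1=\max(t^*,\epsilon^{\bar a})$ and $h^*_k=\langle\min(t_1,\epsilon^{a_k})\rangle$, so that $h^*_{\min}\asymp\epsilon^{\bar a}$. Let $y$ be within distance $d/n$ of $\mathcal R$. By \eqref{eq:cover}, the cube $Q(y,2t_1\one)$ lies in a component of (P2) with $S=\{1,\dots,d\}$ and $\omega_k\asymp L\max(w_k,t_1)$. This component has weight at least $cL^{-d}$. Hence
\[
np_{h^*_{\max}}(y)(h^*)^{\one}\gtrsim nL^{-2d}\prod_k\frac{\min(t_1,\epsilon^{a_k})}{\max(w_k,t_1)}=L^{-2d}\epsilon^{-2}.
\]
The equality follows from \eqref{eq:order} and \eqref{eq:eps}: if $A\ne\emptyset$ then $t_1=t^*$, and if $A=\emptyset$ then every factor is $1$. Thus, at all such $y$,
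\begin{equation}\label{eq:crude}
v_s(h^*)\lesssim\rho^3L^d\epsilon^{1-s\bar a}.
\end{equation}
Apply Lemma \ref{lem:sel} with $u\equiv L$ and take a union bound over $\mathcal X$. As $\nabla f_0$ is Lipschitz, with high probability
\begin{equation}\label{eq:grad}
\sup_{y\in\mathcal R}\|\check G(y)-\nabla f_0(y)\|\le\chi_n:=L^{d+1}\epsilon^{1-\bar a}.
\end{equation}
Note that $\chi_n\le n^{-c}t^*$, since $1-\bar a>1/2>a^*$.

We have $Z(y_{i+1})=Z(y_i)-\check G(y_i)$. If $y_i\in\mathcal R$, then \eqref{eq:lin} and \eqref{eq:grad} give
\[
|Z_k(y_{i+1})|\le\chi_n+n^{-c}\delta^{1/2-a_k}\|y_i-\mu_0\|\le t^*+w_k.
\]
So $y_{i+1}\in\mathcal R$ and $\|y_{i+1}-\mu_0\|\le C\chi_n+\|y_i-\mu_0\|/4$. By induction, $\bar\mu\in\mathcal R$ and $\|\bar\mu-\mu_0\|\lesssim\chi_n$. Consequently
\begin{equation}\label{eq:centre}
\|Z(\bar\mu)\|\le n^{-c}t^*,\qquad\|Z(\bar\mu)-\nabla f_0(\bar\mu)\|\le\epsilon^{1-\bar a},\qquad M_0-f_0(\bar\mu)\le n^{-c}\epsilon.
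\end{equation}

\medskip\noindent\emph{Step 3: reduction to one window, and proof of (i).} The map $b\mapsto b\gamma(b)$ has the inverse $z\mapsto2z/(1-|z|)$, which is Lipschitz on the range. So the points $j^\circ(b)$, $b\in\GG$, are separated by a constant, and $\sum_b\pi_1(b)\lesssim1$. Also $\sum_b\pi_2(b,t)\le1$, because $p_t(\bar\mu)$ is at least the sum of the weighted densities of the components $P_b$ that contain the cube. Hence $\sum_h\pi(h)\lesssim\rho$ and
\[
\sum_he^{-\rho u(h)}\le e^{-\rho}\sum_h\pi(h)\to0.
\]
Moreover $u(h)\lesssim\ell$ for every $h$.

Apply Lemma \ref{lem:sel} to $\cD_4$, conditionally on $\cD_1,\cD_2,\cD_3,\cD_6$. By \eqref{eq:crude}, $v_0(\hat h^s)\le v_s(\hat h^s)\le n^{-c}$, so Lemma \ref{lem:post} applies to $\cD_5$. We also have $Z(\mu)=Z(\bar\mu)-\nabla f_\theta(\bar\mu)$. Together with \eqref{eq:centre}, this shows that with high probability posterior draws satisfy
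\begin{equation}\label{eq:red}
\begin{aligned}
\|\mu-\mu_0\|&\lesssim\eta^{1-\bar a}+v_1(h)\sqrt{u(h)},\\
|f_\theta(\bar\mu)-M_0|+|\hat G_{\hat h^0}-M_0|&\lesssim\eta+v_0(h)\sqrt{u(h)},
\end{aligned}
\end{equation}
for all $\eta\in[\epsilon,1]$ and all $h$ with $h_k\le2\eta^{a_k}$. The second line refers to the posterior on the window $\hat h^0$.

If the posterior of $M$ is the one from $\cD_7$, then $|M-\hat G_{\hat h^0}|\le2L/\sqrt n$ with high probability. In either case, $|M-M_0|$ obeys the second bound in \eqref{eq:red} with $L/\sqrt n$ added. Taking $\eta=\epsilon$ and $h=h^*$ proves (i).

\medskip\noindent\emph{Step 4: proof of (ii).} We may assume that $K$ lies in one phase. We shall find $h$ with $h_k\le2\epsilon_n^{a_k}$ and $h_{\min}\asymp\epsilon_n^{\bar a}$ such that
\begin{equation}\label{eq:goal}
\frac{u(h)}{np_{h_{\max}}(\bar\mu)h^{\one}}\lesssim\rho^{4d}\epsilon_n^2.
\end{equation}
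The right sides of \eqref{eq:red}, with $\eta=\epsilon_n$, are then $O(\rho^{2d+3}\epsilon_n^{1-\bar a})$ and $O(\rho^{2d+3}\epsilon_n)$. If $m\ge1$, then $\beta<1/2$ and the added term $L/\sqrt n$ is negligible. If $m=0$, the claim for $M$ will follow from (iii).

\emph{Case $m=0$.} Take $h=t\one$ with $t=\langle\epsilon_n^{\bar a}\rangle$. By \eqref{eq:order}, \eqref{eq:pilot} and \eqref{eq:centre}, all coordinates of $Z(\tilde\mu)$ and $Z(\bar\mu)$ are $o(t)$. By \eqref{eq:cover}, a component of (P1) with half-widths of order $t$ contains $Q(\bar\mu,h)$. So $p_t(\bar\mu)\gtrsim1/(Lt^d)$, and the left side of \eqref{eq:goal} is $O(L\ell/n)$.

When $m\ge1$, choose $t\in\DD_0$ with $t=t^*n^{O(1/\rho)}$. Then \eqref{eq:order} holds with $t$ in place of $t^*$, still with a factor $n^c$ to spare, and $\|Z(\bar\mu)\|\le t$. Take $h=h(a,t)$. It has $h_k\asymp\epsilon_n^{a_k}$ for $k\in A$ and $h_k=t$ otherwise. In particular $p_{h_{\max}}\ge p_t$.

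\emph{Case $m=d$.} By \eqref{eq:pilotb} and \eqref{eq:cover}, $Q(\bar\mu,t\one)\subset P_a$. So $\pi_2=\pi_2(a,t)$ lies in $(0,1]$, and by its definition
\[
1/p_t(\bar\mu)=4|\GG|\,|P_a|\,\pi_2\lesssim\rho^{4d}L^d\,\pi_2\prod_kw_k.
\]
On the other hand, $u(h)\le1+\log(1/\pi_2)\le1/\pi_2$. Multiplying the two bounds and using \eqref{eq:epsn} gives \eqref{eq:goal}.

\emph{Case $1\le m<d$.} Fix $k\in A$, and put
\[
j^\circ=j^\circ(a),\qquad\Gamma=\min\{\ell,\|j^{(k)}-j^\circ\|_1\},\qquad B=\rho^3\delta_n^{1-a_k}.
\]
Then $u(h)\lesssim1+\Gamma$. This follows from the term $\pi_1(a)$ in \eqref{eq:pen} if $\Gamma<\ell$, and from the term $L^{-d}$ if $\Gamma=\ell$. We show that a large $\Gamma$ forces the pilot to be more accurate.

The design density of $\cD_6$ is at least $c/(L^d(h')^{\one})$ on each window $Q(x,h')$. By Lemma \ref{lem:dev} with $u=\ell$, with high probability $|\hat\Delta'_{e_k,j}(x)-\Delta_{e_k,j}(x)|\le L^d2^{j_k}n^{-1/2}$ for all $j$. Therefore
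\[
\psi^k_j-2L^d2^{j_k}n^{-1/2}\le\Psi^k_j\le\psi^k_j.
\]
Suppose that $\|j-j^\circ\|_1\le\Gamma$. Then $2^{j_k}\le L\delta_n^{-a_k}$, and $n^{-1/2}\le n^{-c}\delta_n$. By the maximality of $j^{(k)}$ and Lemma \ref{lem:hyp},
\[
\psi^k_j\le\psi^k_{j^{(k)}}+n^{-c}B\lesssim B\,2^{-c\Gamma}.
\]
There are $O((1+\Gamma)^d)$ such indices. By Lemma \ref{lem:hyp}, the other $\psi_j^k$ sum to $O(B2^{-c\Gamma/2})$. So \eqref{eq:pilot} gives $|Z_k(\tilde\mu)|\lesssim B\,2^{-c'\Gamma}$ for a constant $c'>0$.

By \eqref{eq:pilot} and \eqref{eq:cover}, the cube $Q(\bar\mu,t\one)$ lies in a component of (P2) with $S=A$ and
\[
\omega_k\asymp B\,2^{-c'\Gamma},\qquad\omega_l\asymp\rho^3\delta_n^{1-a_l}\quad(l\in A\setminus\{k\}),\qquad\omega_l=\rho t\quad(l\notin A).
\]
Its weight is at least $c/(\rho L^m)$. The left side of \eqref{eq:goal} is therefore at most
\[
C\rho^{1+2m+d}(1+\Gamma)2^{-c'\Gamma}\,\frac{L^m}n\prod_{l\in A}\frac{\delta_n^{1-a_l}}{\epsilon_n^{a_l}}\lesssim\rho^{4d}\epsilon_n^2.
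\]

\medskip\noindent\emph{Step 5: proof of (iii).} Now $\epsilon=n^{-1/2}$. By \eqref{eq:order}, \eqref{eq:pilot} and \eqref{eq:centre}, $\|\bar\mu-\tilde\mu\|\le n^{-c}\epsilon^{\bar a}$. The segment from $\tilde\mu$ to $\bar\mu$ lies in $\mathcal R$, so \eqref{eq:grad} gives
\[
|\hat D-f_0(\bar\mu)+f_0(\tilde\mu)|\le n^{-c}\epsilon^{\bar a}\chi_n=o(n^{-1/2}).
\]
With \eqref{eq:centre}, this yields $\hat M-M_0=\bar Y-f_0(\tilde\mu)+o_P(n^{-1/2})$. Here $\bar Y-f_0(\tilde\mu)\sim\mathrm N(0,\sigma^2/n_7)$ and $n_7/n\to1$.

By \eqref{eq:red} and the case $m=0$ of Step 4, $|\hat G_{\hat h^0}-M_0|\lesssim\rho^{2d+3}\sqrt{L\ell/n}=o(L/\sqrt n)$. So with high probability the posterior of $M$ is $\mathrm N(\hat M,\tilde\sigma^2/(n_7+1))$. Since $\tilde\sigma\to\sigma$ in probability, (iii) follows.\qed

\subsection{Proof of Theorem \ref{th:low}}
We bound average error probabilities under priors that do not depend on the procedure. So we may condition on its randomization. The first-stage design is then fixed, and the second-stage design is a function of the first-stage responses.

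Let $\|F\|_{\rm I}^2$ and $\|F\|_{\rm II}^2$ be the sums of $F(X_i)^2$ over the two stages, and let $(\cdot,\cdot)_{\rm I}$ be the first-stage inner product. The first-stage laws under $f$ and $f+F$ are within $\|F\|_{\rm I}/\sigma$ in total variation. Changing one stage at a time, we get for the full data
\begin{equation}\label{eq:tv}
\TV(P_f,P_{f+F})\le\|F\|_{\rm I}/\sigma+\E_f\min\{1,\|F\|_{\rm II}/\sigma\}.
\end{equation}
Let $z$ be uniform on $[\tau',1-\tau']^d$, where $\tau<\tau'<1/2$, and let $f_z(y)=-2\lambda\|y-z\|^2$. For any function $F$,
\begin{equation}\label{eq:avg}
\E_z\sum_{\text{first stage}}|F(X_i-z)|\lesssim n\int|F|.
\end{equation}
If $F$ depends on only some coordinates, the integral is over those coordinates.

Fix a smooth $\phi:\mathbb R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. Let $\kappa>0$ be small; implicit constants do not depend on it. Every perturbation below is a translate of $\eta F((y_k/\eta^{a_k})_k)$, where $\eta\to0$ and $F$ and its derivatives of each fixed order are $O(\kappa)$. Such a function lies in $\mathcal H^\alpha(C\kappa)$, and its gradient and Hessian are $o(1)$. Also $f_z\in\mathcal H^\alpha(4d\lambda)$. So adding one or two perturbations to $f_z$ gives a member of $\cF^\alpha$ with Hessian between $-5\lambda I$ and $-3\lambda I$.

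In part (ii) we shrink $U$ so that its closure is a compact subset of the phase.

\medskip\noindent\emph{Part (ii) for $S=\emptyset$.} After shrinking $U$ further and relabelling, $a_1=\bar a$ on $U$. Here $\epsilon_n=\sqrt{L\ell/n}$. Varying $a_1$, we find a set $\mathcal I$ of $\asymp L$ integers $i\ge cL$ such that $\epsilon_n^{a_1}=2^{-i}$ for some $\alpha\in U$. Put
\[
F_i(y)=4\lambda\kappa\epsilon_n\,2^i(y_1-z_1)\,\phi(2^i(y_1-z_1)).
\]
The mode of $f_z+F_i$ is $z+\kappa\epsilon_n2^ie_1$, and $\epsilon_n2^i=\epsilon_n^{1-\bar a}$. The balls of radius $\kappa\epsilon_n2^i/4$ about these modes are disjoint. So for given $z$, an estimator with error below this radius identifies $i$.

Let $\tilde P_i$ be the law of the data when the first stage is generated by $f_z$ and the second by $f_z+F_i$. By \eqref{eq:avg}, $\E_z\|F_i\|_{\rm I}^2\lesssim L\ell\,2^{-i}\to0$. Hence $\E_z\TV(\tilde P_i,P_{f_z+F_i})\to0$ uniformly in $i$. Summing a geometric series gives $\sum_iF_i(y)^2\lesssim\kappa^2\epsilon_n^2$ for every $y$. The second-stage design has the same law under all $\tilde P_i$, so
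\[
\frac1{|\mathcal I|}\sum_i\mathrm{KL}(\tilde P_i,P_{f_z})=\frac1{2\sigma^2|\mathcal I|}\,\E_{f_z}\sum_i\|F_i\|_{\rm II}^2\lesssim\frac{\kappa^2n\epsilon_n^2}L=\kappa^2\ell.
\]
Since $\log|\mathcal I|\sim\ell$, Fano's inequality bounds the average probability of identifying $i$ by $C\kappa^2+o(1)$. This proves the claim.

\medskip\noindent\emph{Part (ii) for $S=A\ne\emptyset$.} A first perturbation hides the mode from the first stage. A second one then changes $\mu$ and $M$ in a window that the second stage has sampled too thinly.

\emph{The hypotheses.} If $m<d$, the map $a\mapsto((\gamma(1-a_k))_{k\in A},\gamma)$ is open, because $(a_k)_{k\in A}$ and $|a|$ vary freely. If $m=d$, the map $a\mapsto(\gamma(1-a_k))_k$ is open, because $\gamma=\{1+\sum_k\gamma(1-a_k)\}/(d+2)$ provides a smooth inverse.

Hence there are a set $\mathcal I\subset\mathbb Z^A$ with $|\mathcal I|\asymp L^m$ and a set $\mathcal J$ with the following properties. Each $(i,j)\in\mathcal I\times\mathcal J$ corresponds to some $\alpha\in U$ with $\delta_n^{1-a_k}=2^{-i_k}$ for $k\in A$. If $m<d$, then $\mathcal J$ consists of $\asymp\sqrt L$ integers at mutual distances at least $\sqrt L$, and $\delta_n=2^{-j}$. If $m=d$, then $\mathcal J$ is a single label.

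The boxes $\Sigma_i=\prod_{k\in A}[\kappa2^{-i_k},2\kappa2^{-i_k})$ are disjoint. For $v\in\Sigma_i$, extended by zeros outside $A$, let
\[
F_{j,v}(y)=4\lambda\,v^T(y-z)\prod_{l=1}^d\phi\big((y_l-z_l)/\delta_n^{a_l}\big),
\]
where $a$ corresponds to $(i,j)$. The mode of $f_z+F_{j,v}$ is $z+v$.

\emph{The first stage does not see $v$.} Let $\bar P_v$ be the average over $j\in\mathcal J$ of the first-stage laws under $f_z+F_{j,v}$. Let $P^{\rm I}$ be the first-stage law under $f_z$. We claim that, uniformly in $v$,
\begin{equation}\label{eq:mix}
\E_z\TV(\bar P_v,P^{\rm I})\le C\kappa+o(1).
\end{equation}
By \eqref{eq:avg}, $\E_z\|F_{j,v}\|_{\rm I}^2\lesssim\kappa^2n\delta_n^{2+|a|}$. If $m=d$, this bound equals $\kappa^2$, and \eqref{eq:mix} follows.

If $m<d$, the bound equals $\kappa^2\ell$. Call $j$ good if $\|F_{j,v}\|_{\rm I}^2\le\sigma^2\ell/4$. The expected fraction of indices that are not good is $O(\kappa^2)$.

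In a direction $k\in A$, the support of $F_{j,v}$ has half-side $\delta_n^{a_k}=2^{i_k-j}$. So two supports intersect in a volume at most $C2^{-|j-j'|/2}$ times the geometric mean of their volumes. By \eqref{eq:avg},
\[
\E_z|(F_{j,v},F_{j',v})_{\rm I}|\lesssim\ell\,2^{-\sqrt L/2},\qquad j\ne j'.
\]
With probability $1-o(1)$, all these inner products are at most $\sigma^2/L$.

Suppose that this holds and that at least half of the indices are good. The $\chi^2$-divergence from $P^{\rm I}$ of the mixture over the good indices is the average of $\exp\{(F_{j,v},F_{j',v})_{\rm I}/\sigma^2\}-1$ over good pairs. It is at most
\[
2L^{1/4}/|\mathcal J|+e^{1/L}-1=o(1).
\]
Thus, whether or not half of the indices are good, $\TV(\bar P_v,P^{\rm I})$ is at most $o(1)$ plus twice the fraction that are not good. This proves \eqref{eq:mix}.

\emph{Few second-stage points fall near the mode.} Cut each $\Sigma_i$ into $J^m$ congruent blocks, which gives $n_B=|\mathcal I|J^m$ disjoint blocks in all. Choose a block $B$ and an index $j$ uniformly, and let $v'$ be the lowest corner of $B$. Let $N(B)$ count the second-stage points with $(X_k-z_k)_{k\in A}\in B$. The probabilities below are averaged over $z$ and these choices.

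Under $f_z$ the design does not depend on $B$. By Markov's inequality, $N(B)\le n/(\kappa n_B)$ with probability at least $1-\kappa$. This event does not involve $j$. So by \eqref{eq:mix}, it has probability at least $1-C\kappa-o(1)$ under $f_z+F_{j,v'}$.

The sides of $B$ are $\kappa\delta_n^{1-a_k}/J\gg\epsilon_n^{a_k}$. Cut $B$ into $n_B'$ congruent boxes with sides between $2\epsilon_n^{a_k}$ and $4\epsilon_n^{a_k}$. By \eqref{eq:epsn},
\begin{equation}\label{eq:count}
n_Bn_B'\asymp\kappa^mn\epsilon_n^2.
\end{equation}
Choose one of these boxes $B'$ uniformly, and let $v$ be its centre. Under $f_z+F_{j,v'}$ the design does not depend on $B'$. So with probability at least $1-C\kappa-o(1)$,
\begin{equation}\label{eq:few}
N(B')\le\frac n{\kappa^2n_Bn_B'}\lesssim\kappa^{-m-2}\epsilon_n^{-2}.
\end{equation}
By \eqref{eq:avg}, $\E_z\|F_{j,v}-F_{j,v'}\|_{\rm I}^2\lesssim\ell/J^2\to0$. Hence \eqref{eq:few} also has probability at least $1-C\kappa-o(1)$ under $f=f_z+F_{j,v}$.

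\emph{The second perturbation.} With $\zeta_k=(y_k-z_k-v_k)/\epsilon_n^{a_k}$, let
\[
F'(y)=\kappa^{m+2}\epsilon_n\Big(1+\sum_{k\in A}\zeta_k\Big)\prod_{k\in A}\phi(\zeta_k).
\]
It vanishes unless $(y_k-z_k)_{k\in A}\in B'$. So $\|F'\|_{\rm II}\lesssim\kappa$ on the event \eqref{eq:few}. By \eqref{eq:avg} and \eqref{eq:epsn},
\[
\E_z\|F'\|_{\rm I}^2\lesssim n\epsilon_n^2\prod_{k\in A}\epsilon_n^{a_k}=L^m\prod_{k\in A}\delta_n^{1-a_k}\to0.
\]
By \eqref{eq:tv}, the average of $\TV(P_f,P_{f+F'})$ is at most $C\kappa+o(1)$, which is below $1/3$ for small $\kappa$.

At the mode $z+v$ of $f$, the function $F'$ has value $\kappa^{m+2}\epsilon_n$. Its gradient there has norm at least $\kappa^{m+2}\epsilon_n^{1-\bar a}$, because $\bar a$ is attained in $A$. So the maxima of $f$ and $f+F'$ differ by at least $\kappa^{m+2}\epsilon_n$, and their modes by at least $\kappa^{m+2}\epsilon_n^{1-\bar a}/(5\lambda)$.

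For any estimator, the probabilities under $f$ and $f+F'$ of an error of at least half this separation sum to at least $1-\TV(P_f,P_{f+F'})$. Averaging shows that one of the functions has error probability at least $1/3$.

\medskip\noindent\emph{Part (i).} If $A\ne\emptyset$, repeat the last argument for the given $\alpha$. Use $\delta,\epsilon$ in place of $\delta_n,\epsilon_n$, a single label $j$, and the single box $\prod_{k\in A}[\kappa w_k,2\kappa w_k)$. Then \eqref{eq:mix} follows from $n\delta^{2+|a|}=1$. The relation \eqref{eq:count} and the bound on $\|F'\|_{\rm I}$ follow from \eqref{eq:eps}.

If $A=\emptyset$, then $\epsilon=n^{-1/2}$. Choose $k$ with $a_k=\bar a$, and compare $f_z$ with $f_z+F'$, where $F'(y)=\kappa\epsilon(1+\zeta)\phi(\zeta)$ and $\zeta=(y_k-z_k)/\epsilon^{\bar a}$. Both norms in \eqref{eq:tv} are $O(\kappa)$, and we conclude as above.\qed

\section{Appendix}
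A function $f_0\in\mathcal H^\alpha(R)$, $\alpha\in K$, extends to $\mathbb R^d$ with $R$ replaced by $CR$, by higher-order reflection and a smooth cutoff in one coordinate at a time. By Taylor's theorem the extension has the following property.
\begin{quote}
$(*)$ It is bounded and continuous, and on each segment of length $s$ parallel to $e_k$ it is within $Cs^{\alpha_k}$ of a polynomial of degree at most $q$.
\end{quote}
This property persists if the $\alpha_k$ are decreased. The next lemma collects standard consequences.

\begin{lemma}\label{lem:approx}
Assume $(*)$, and let $0<\eta\le1$ and $|r|\le2$.
\begin{enumerate}
\item[(a)] $f_0$ has bounded continuous derivatives up to order two. If $\|y-y'\|\le\eta^{1/2}$, then $|D_kD_lf_0(y)-D_kD_lf_0(y')|\lesssim\eta^{1/2-a_k+c}$.
\item[(b)] If $h_k\le2\eta^{a_k}$ for all $k$, then $|g_{r,h}-D^rf_0|+|g_{r,h\vee h'}-g_{r,h'}|\lesssim\eta^{1-r\cdot a}$ for every $h'$.
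\item[(c)] If $j_k>j_0$, then $|\Delta_{r,j}|\lesssim2^{r\cdot j-\alpha_kj_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All norms of functions are supremum norms. Let $S^k_s$ denote averaging in direction $k$, at scale $s$, with a fixed bounded kernel on $[-1,1]$ that reproduces polynomials of degree at most $q$. By $(*)$, $\|(S^k_s-I)f_0\|\lesssim s^{\alpha_k}$.

Let $K_\eta$ be the product of such operators with a smooth kernel and scales $\eta^{a_k}$, and let $f_\eta=K_\eta f_0$. Telescoping over the directions gives $\|f_0-f_\eta\|\lesssim\eta$. The identity
\[
f_\eta-f_{2\eta}=K_\eta(f_0-f_{2\eta})-K_{2\eta}(f_0-f_\eta)
\]
then gives $\|D^{r'}(f_\eta-f_{2\eta})\|\lesssim\eta^{1-r'\cdot a}$ for $|r'|\le3$.

(a) Since $r\cdot a\le2\bar a<1$, summing over finer dyadic levels shows that $f_0\in C^2$ and
\begin{equation}\label{eq:rem}
\|D^r(f_0-f_\eta)\|\lesssim\eta^{1-r\cdot a}.
\end{equation}
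Take $c\le\min\{1/2-\bar a,\,a_k/2\}$. Then $1-a_i-a_k-a_l\ge c-a_k$, and summing over coarser levels gives $\|D_iD_kD_lf_\eta\|\lesssim\eta^{c-a_k}$. So the difference in (a) is $O(\eta^{1-a_k-a_l}+\eta^{1/2+c-a_k})$, which proves the claim.

(b) The kernel $W_i$ annihilates polynomials of degree below $i$, so it has an $i$-fold antiderivative supported in $[-1,1]$. After multiplication by $(-1)^i$, this antiderivative reproduces polynomials of degree at most $q$. Integration by parts therefore gives $g_{r,h}=\prod_kS^k_{h_k}D^rf_0$, for suitable kernels.

For $s\le2\eta^{a_k}$, write
\[
(S^k_s-I)D^rf_0=(S^k_s-I)D^r(f_0-f_\eta)+D^rK_\eta(S^k_s-I)f_0.
\]
The first term is $O(\eta^{1-r\cdot a})$ by \eqref{eq:rem}. The second is $O(\eta^{-r\cdot a}s^{\alpha_k})=O(\eta^{1-r\cdot a})$. Both bounds in (b) follow by changing one coordinate at a time. For the second bound, only coordinates with $h'_k<h_k$ change.

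(c) The increment is a product of $d$ commuting one-dimensional operators applied to $f_0$, and the $l$th has norm $O(2^{r_lj_l})$. The $k$th is the difference of two operators that both return the $r_k$th derivative on polynomials of degree at most $q$. By $(*)$, it maps $f_0$ to a function of norm $O(2^{(r_k-\alpha_k)j_k})$.
\end{proof}

\end{document}
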